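\documentclass[12pt, reqno, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\DD}{\mathbb D}
\newcommand{\GG}{\mathbb G}
\newcommand{\cM}{\mathcal M}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
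\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sh}{\mathsf h}
\newcommand{\sj}{\mathsf j}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lead}{lead}

\title{Forgetful maps of stable curves: Supports and multiplicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all summands in the decomposition theorem for the forgetful map $\bM_{g,n+k} \to \bM_{g,n}$, together with the action of $\fS_k$, by factorizing a gluing formula for its fibers in a convolution algebra of graphs. We deduce that the stratum of a graph with $e$ edges, $\ell$ of which are loops, is a support if and only if $k \geq e + 2\ell$.
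\end{abstract}

\maketitle
\pagestyle{plain}

\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

The decomposition theorem~\cite{BBD, Sai} splits the direct image of the constant sheaf, along a proper map with smooth source, into shifted intersection complexes. Finding out which ones appear is a separate problem for each map. This paper treats the forgetful maps between moduli stacks of stable curves,
\[f_k : \bM_{g,n+k} \to \bM_{g,n}, \qquad 2g-2+n>0~.\]
The target is stratified by the loci $\cS_\Gamma$ of curves with a given dual graph $\Gamma$, and the decomposition takes the form
\begin{equation} \label{eq:decomp}
Rf_{k,*}\QQ \simeq \bigoplus_{\Gamma} \bigoplus_{i} \IC_\Gamma(\WW^i_{\Gamma,k})[-i]~.
\end{equation}
Here $\WW^i_{\Gamma,k}$ is a variation of Hodge structure of weight $i$ on $\cS_\Gamma$ with an action of $\fS_k$, and $\IC_\Gamma(\WW)$ is normalized so that it restricts to $\WW$ in degree zero.

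The summands with full support come from the symplectic local systems on $\cM_{g,n}$, and can be read off a smooth fiber. Much less is known about the others. Petersen~\cite{Pet} described them over curves of compact type in genus two, and his description is an input to the study of tautological relations~\cite{Pet, CKP}. Zhang~\cite{Zha} and Zhjeqi~\cite{Zh1} proved that every stratum is a support once $k$ is large. The full decomposition has been computed for $g=0$ and for $k \leq 2$~\cite{Zh1}. For $g=1$ the list of supports is known, but not the local systems or multiplicities~\cite{Zh2}. We compute~\eqref{eq:decomp} for all $g$, $n$ and $k$.

Roughly speaking, a point in the fiber of $f_k$ over a curve $C$ is a configuration of $k$ points on $C$, with a rational chain inserted at each node or marking that they run into, and a rational tail wherever they collide. The class of the fiber is therefore assembled from local contributions, which we record as symmetric functions. Let $\Lambda_k$ be the representation group of $\fS_k$, let $q = [\QQ(-1)]$, and let $\Ex(a) = \sum_k [a^{\otimes k}]$. Put
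\[\sN = \frac{q-1}{q - \Ex(q-1)}, \qquad \sL = \sN \Ex(-1), \qquad \sK = \sN \Ex(-2)~.\]
A marking contributes $\sL$, and a node contributes $\sK$. Rational tails contribute a plethystic substitution by the series $\sU$ defined by
\begin{equation} \label{eq:U}
\sU = p_1 + \sum_{m \geq 3} (q + \dotsb + q^{m-2})\, h_m \circ \sU~.
\end{equation}

\begin{definition}
(Definition~\ref{def:F}) For a graph $\Gamma$ with edge set $E$, let $r(\Gamma)$ be the number of edges of a spanning forest. Define $\sP(\Gamma), \sM(\Gamma) \in \prod_k \Lambda_k[q^{\pm 1}]$ to be $1$ if $E = \emptyset$. Otherwise, define them recursively by
\[\Ex(1+q)^{r(\Gamma)}\, \sK^{|E|} = \sum_{I \subset E} \sP(\Gamma|I)\, \sM(\Gamma/I)~,\]
subject to two conditions on the coefficients of $q^j$ in $\Lambda_k$: those of $\sP(\Gamma)$ vanish for $2j \geq k+|E|$, and those of $\sM(\Gamma)$ are symmetric under $j \mapsto k+|E|-j$. The same recursion, with explicit traces on the left hand side, defines $\Aut\Gamma$-equivariant classes $\sP_\Gamma$ and $\sM_\Gamma$.
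\end{definition}

Let $\HH_\Gamma$ be the local system on $\cS_\Gamma$ given by $H^1$ of the normalized curve. Our main result is a formula for all the summands.

\begin{theorem}
(Theorem~\ref{thm:main}) For every stable graph $\Gamma$ of type $(g,n)$,
\[\sum_{k,i} (-1)^i [\WW^i_{\Gamma,k}] = \big(\Ex(1+q-\HH_\Gamma)\, \sL^n\, \sM_\Gamma\big) \circ \sU~.\]
\end{theorem}

The variation $\WW^i_{\Gamma,k}$ is semisimple of weight $i$. So there is no cancellation on the left, and the formula determines each $\WW^i_{\Gamma,k}$ up to isomorphism.

The series $\sM(\Gamma)$ depends only on the cycle matroid of $\Gamma$. For a tree it equals $(q\sN - q)^{|E|}$. Proposition~\ref{prop:cycles} gives it in closed form whenever no two cycles share an edge, in particular in genus one. The other factor $\sP_\Gamma$ computes the stalks of the intersection complexes of symplectic local systems (Corollary~\ref{cor:stalks}).

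The formula is precise enough to list the local systems which occur. The stratum $\cS_\Gamma$ has a finite cover $\cM_\Gamma = \prod_v \cM_{g_v,n_v}$. A collection $\lambda = (\lambda_v)$ of partitions, with $\lambda_v$ of length at most $g_v$, defines an irreducible symplectic local system $\VV_\lambda$ on this cover, of weight $|\lambda| = \sum_v |\lambda_v|$.

\begin{theorem}
(Theorem~\ref{thm:support}, Corollary~\ref{cor:all}) Let $\Gamma$ be a stable graph with $\ell$ loops, and put $\mu(\Gamma) = |E| + 2\ell$.
\begin{enumerate}
\item The closure of $\cS_\Gamma$ is a support of $f_k$ if and only if $k \geq \mu(\Gamma)$.
\item The local system $\VV_\lambda$ occurs on this support in perverse degree $a$ if and only if $k - \mu(\Gamma) - |\lambda| - |a|$ is even and nonnegative.
\item All strata of $\bM_{g,n}$ are supports if and only if $k \geq 5g-3+n$.
\end{enumerate}
\end{theorem}

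In the extreme perverse degrees we also identify the multiplicity spaces, in terms of the product of the ideals of the diagonals indexed by the edges of $\Gamma$. In intermediate degrees, and for a general graph, the multiplicities are given by the finite recursion above. We do not have a manifestly positive expression for them.

\subsection{Overview}

In Section~\ref{sec:graphs}, we set up the convolution algebra of graphs and define $\sP$ and $\sM$ as the two factors of an explicit function $\sF$. We compute them for trees and cycles, and find the extremal terms of $\sM$.

In Section~\ref{sec:fibers}, we prove that $\sF$ gives the classes of the fibers of forgetful maps. We do so over the normalization of each closed stratum.

In Section~\ref{sec:IC}, we use these families to compute Verdier duality. Their total spaces are smooth and proper, and their classes span all the classes we need. Together with a weight estimate, this identifies the intersection complexes without any computation of local monodromy.

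Finally, in Section~\ref{sec:main}, we deduce the multiplicity formula and the support theorem.

\subsection{Notations and conventions}

We work over $\mathbb C$. Sheaves and representations have rational coefficients, and all Grothendieck groups are tensored with $\QQ$.
\begin{itemize}
\item For a finite group $G$, we identify the representation ring $R(G)$ with the ring of class functions $G \to \QQ$ whose value at $\gamma$ depends only on the subgroup $\langle\gamma\rangle$.
\item $\Lambda = \bigoplus_k \Lambda_k$ is the ring of symmetric functions, with $\Lambda_k = R(\fS_k)$. We call $k$ the \textit{arity}. The symbols $p_m, h_m, s_\nu$ are as in~\cite{Mac}, $\nu'$ is the conjugate partition, and $\sh = \sum_{m \geq 0} h_m$.
\item For a vector space $A$, we write $\widehat A = \prod_k A \otimes \Lambda_k$. We put $\cR = \prod_k \Lambda_k[q^{\pm1}]$.
\item $c \mapsto c^*$ is the ring involution of $\cR$ with $(q^j x)^* = q^{k-j}x$ for $x \in \Lambda_k$. It commutes with the ring endomorphisms $\psi_m$ given by $p_i \mapsto p_{im}$ and $q \mapsto q^m$.
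\item For an element $a$ of a $\lambda$-ring with Adams operations $\psi^m$ and Schur functors $S_\nu$,
\[\Ex(a) = \exp \sum_{m \geq 1} \psi^m(a)\, \frac{p_m}{m}~.\]
Thus $\Ex(a+b) = \Ex(a)\Ex(b)$ and $\Ex(-a) = \sum_\nu (-1)^{|\nu|} S_\nu(a)\, s_{\nu'}$.
\item Let $u \in \cR$ have no term of arity zero, and let $A$ be a $\QQ[q^{\pm1}]$-module. For $x \in \widehat A$, we obtain $x \circ u$ by substituting $\psi_m u$ for $p_m$, and leaving the coefficients in $A$ unchanged.
\item A graph has finite sets $V$, $E$, $H$ of vertices, edges and half-edges. It may be disconnected, and may have multiple edges and loops. A \textit{loop} is an edge whose endpoints coincide. Automorphisms act on half-edges, so they can flip a loop. The legs of a stable graph are not counted in $E$ or $H$.
\item For $I \subset E$, $\Gamma|I$ is the graph with vertices $V$ and edges $I$, and $\Gamma/I$ is the contraction of $I$. We put $r(\Gamma) = |V| - |\pi_0\Gamma|$, so that $r(\Gamma) = r(\Gamma|I) + r(\Gamma/I)$.
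\end{itemize}

\subsection{Hodge modules over Deligne--Mumford stacks} \label{sec:hodge}

We use mixed Hodge modules~\cite{Sai}, extended to stacks as in~\cite{Tub}. For a smooth stack $S$, let $\cK(S)$ be the Grothendieck ring of polarizable variations of Hodge structure on $S$. It is graded by weight. A complex of mixed Hodge modules with locally constant cohomology has a class in $\cK(S)$, obtained by taking the associated graded for the weight filtration.

Let $\cK$ be the Grothendieck group of complexes of mixed Hodge modules on $\bM_{g,n}$ whose cohomology is locally constant on each stratum $\cS_\Gamma = [\cM_\Gamma/\Aut\Gamma]$. Restriction to strata gives $\cK \simeq \bigoplus_\Gamma \cK(\cS_\Gamma)$. Write $K^\vee = R\mathcal{H}om(K,\QQ)$. We need the following standard facts.

\begin{lemma} \label{lem:hodge}
(Cf.~\cite{Sai, Tub}) Let $\pi : X \to \bM_{g,n}$ be proper and representable, with $X$ smooth of dimension $\dim \bM_{g,n} + d$. Let $\WW$ be a polarizable variation of weight $w$ on $\cS_\Gamma$.
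\begin{enumerate}
\item For a local system $\rho$ on $X$ with finite monodromy, $[(R\pi_*\rho)^\vee] = q^{-d}[R\pi_*\rho]$.
\item $[\IC_\Gamma(\WW)^\vee] = q^{|E|}[\IC_\Gamma(\WW^\vee)]$.
\item On a stratum of codimension $c>0$ in the closure of $\cS_\Gamma$, the sheaf $\mathcal H^j\IC_\Gamma(\WW)$ has weights at most $w+j$, and vanishes for $j \geq c$.
\item $R\pi_*\QQ$ is a direct sum of complexes $\IC(\WW^i)[-i]$, with $\WW^i$ a polarizable variation of weight $i$ on a smooth locally closed substack. If $\pi$ is projective, the relative hard Lefschetz theorem holds.
\end{enumerate}
\end{lemma}

The \textit{perverse degree} of a summand in~\eqref{eq:decomp} is its perverse degree in $Rf_{k,*}\QQ[\dim\bM_{g,n+k}]$, namely $i - k - |E|$.

\subsection{Relation to previous work}

The closest results are those of~\cite{Zha, Zh1, Zh2} recalled above. For $g=1$, the criterion $k \geq \mu(\Gamma)$ is~\cite[Theorem~A]{Zh2}, and the threshold $5g-3+n$ is~\cite[Corollary~5.4]{Zh2}. The arguments in~\cite{Zha, Zh2} produce summands by composing forgetful maps and by examining particular cohomology groups of the fibers. Here we treat all $k$ and all degrees at once.

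Migliorini, Shende and Viviani~\cite{MSV} determined the decomposition for relative Hilbert schemes of points on planar curves by comparing weight polynomials of fibers and of stalks. We follow that strategy. They need the stalks only for exterior powers of $H^1$, and compute them from the local monodromy. We need all Schur functors, and we characterize the stalks by duality and a degree bound. This is the method of Kazhdan and Lusztig~\cite{KL}. The factorization $\sF = \sP * \sM$ is modeled on Stanley's local $h$-polynomials~\cite{Sta}, whose role in the decomposition theorem for toric maps is explained in~\cite{dCMM}.

We describe the fibers as configurations of light points on semistable modifications, with the Losev--Manin spaces~\cite{LM} inserted at each node. This description is used by Nafcha~\cite[Sections~3.1 and~4.2]{Naf} to glue chiral homology, and for a curve with one node it appears in~\cite{Zha}. The plethystic treatment of rational tails, and of chains with a reflection, goes back to Getzler~\cite{Ge1, Ge2}. See also~\cite{KSY} for the passage between heavy and light points. The extremal terms of $\sM$ are identified using a theorem of Derksen~\cite{Der}.

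\section{The convolution algebra of graphs} \label{sec:graphs}

\subsection{Convolution and duality}

\begin{definition}
A \textit{graph function} $f$ assigns to each graph $\Gamma$ an element $f_\Gamma \in R(\Aut\Gamma) \otimes \cR$, compatibly with isomorphisms. We write $f(\Gamma,\gamma) \in \cR$ for its value at $\gamma \in \Aut\Gamma$, and $f(\Gamma) = f(\Gamma,1)$. The convolution product is
\begin{equation} \label{eq:conv}
(f * f')(\Gamma,\gamma) = \sum_{I \subset E,\ \gamma I = I} f(\Gamma|I,\gamma)\, f'(\Gamma/I,\gamma)~.
\end{equation}
\end{definition}

In other words, one induces $f_{\Gamma|I}f'_{\Gamma/I}$ from the stabilizer of $I$, and sums over orbits. Both triple products are sums over chains $I \subset J$, so convolution is associative. Its unit equals $1$ on graphs without edges and $0$ on all others. We call $f$ \textit{unital} if it equals $1$ on graphs without edges. Such a function is invertible, by induction on $|E|$.

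\begin{definition}
A term of $f_\Gamma$ in $R(\Aut\Gamma) \otimes q^j\Lambda_k$ has \textit{degree} $2j-k-|E|$. The dual of $f$ is given by $\bar f_\Gamma = q^{|E|}f_\Gamma^*$. A unital function is \textit{negative} if $f_\Gamma$ has only terms of negative degree whenever $E \neq \emptyset$.
\end{definition}

Degrees add under convolution. Duality is an involution of the convolution algebra. It reverses degrees and fixes all terms of degree zero.

\begin{lemma} \label{lem:factor}
Every unital graph function is uniquely a product $P * M$, with $P$ negative and $M$ unital and self-dual.
\end{lemma}

\begin{proof}
For $E \neq \emptyset$ the equation reads $P_\Gamma + M_\Gamma = G$, where $G$ is the value of the given function minus the terms of~\eqref{eq:conv} with $I \neq \emptyset, E$. These terms are known by induction on $|E|$. Split $G$ according to the sign of the degree. The only solution is
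\begin{equation} \label{eq:solve}
M_\Gamma = G_{>0} + G_0 + \overline{G_{>0}}, \qquad P_\Gamma = G_{<0} - \overline{G_{>0}}~. \qedhere
\end{equation}
\end{proof}

\subsection{The fiber function}

Define elements of $\cR$ by
\[\sY_\pm = \exp \sum_{m \geq 1} \big(q^m - (\pm1)^m\big)\frac{p_m}{m}, \qquad t_\pm = \frac{\sY_\pm - 1}{q \mp 1}~.\]
Then $\sY_+ = \Ex(q-1)$ and $\sN = \sum_{m \geq 0} t_+^m$. Put
\[\sK_+ = \sK, \qquad \sK_- = (1+t_-)\, \psi_2\sL~.\]
From $\sN\,(q - \sY_+) = q-1$ and $\sY_+^* = \sY_+^{-1}$, we get
\begin{equation} \label{eq:N-dual}
\sN^* = \sY_+\sN = 1 + q(\sN-1), \qquad \sL^* = \sY_+\sN\Ex(-q) = \sL~.
\end{equation}

\begin{definition} \label{def:F}
For an orbit $O \subset E$ of $\gamma \in \Aut\Gamma$, let $\eta(O)$ be $-$ if $\gamma^{|O|}$ flips the edges of $O$, and $+$ otherwise. The \textit{fiber function} is
\[\sF(\Gamma,\gamma) = \Ex\big((1+q)(\QQ^V - \QQ^{\pi_0\Gamma})\big)(\gamma) \cdot \prod_{O \subset E} \psi_{|O|}\sK_{\eta(O)}~.\]
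It is unital. We let $\sF = \sP * \sM$ be its factorization from Lemma~\ref{lem:factor}.
\end{definition}

For the rest of this section we take $\gamma = 1$, so that $\sF(\Gamma) = \Ex(1+q)^{r(\Gamma)}\sK^{|E|}$.

\subsection{Trees and cycles}

\begin{lemma} \label{lem:mult}
The series $\sP(\Gamma)$ and $\sM(\Gamma)$ depend only on the cycle matroid of $\Gamma$. They are multiplicative for direct sums of matroids.
\end{lemma}

\begin{proof}
The recursion involves only ranks, restrictions and contractions, so it makes sense for matroids. Let $\Gamma = \Gamma_1 \oplus \Gamma_2$, with both summands nonempty. Then $\sF(\Gamma) = \sF(\Gamma_1)\sF(\Gamma_2)$. Expand both sides using $\sF = \sP * \sM$. By induction on $|E|$, the terms with $I \neq \emptyset, E$ agree. This leaves
\[\sP(\Gamma) + \sM(\Gamma) = \sP(\Gamma_1)\sP(\Gamma_2) + \sM(\Gamma_1)\sM(\Gamma_2)~.\]
The first product has negative degrees and the second is self-dual, so the claim follows from~\eqref{eq:solve}.
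\end{proof}

In particular, each bridge and each loop of $\Gamma$ splits off as a factor. Let $C_m$ be the cycle with $m \geq 1$ edges, and put
\[\beta = q(\sN-1), \qquad c_r = (-1)^r \sum_{t \geq 0} q^t s_{(2^t,1^r)}~.\]

\begin{proposition} \label{prop:cycles}
If $\Gamma$ is a forest, then $\sP(\Gamma) = 1$ and $\sM(\Gamma) = \beta^{|E|}$. For cycles,
\begin{align*}
\sP(C_m) &= \sum_{r \geq 0} c_r \sum_{i=0}^{r} \binom{m-1}{i}(-q)^i~, \\
\sM(C_m) &= \Ex(-1-q)\,\beta^m - (-1)^m \sum_{r \geq m} c_r\,(q^m + \dotsb + q^r)~.
\end{align*}
\end{proposition}

\begin{proof}
For a single bridge, $\sF = \sY_+\sN = 1+\beta$. The term $1$ has degree $-1$, and $q\beta^* = \beta$ by~\eqref{eq:N-dual}. Lemma~\ref{lem:mult} now gives the claim for forests.

Denote the two right hand sides by $P_m$ and $M_m$. For a graph with $m$ edges, $c_rq^i$ has degree $2i-r-m$. Hence $P_m$ has negative degrees and $M_m$ is self-dual. Proper subgraphs of $C_m$ are forests, and contracting one gives a shorter cycle. So it remains to check that
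\[\Ex(-1-q)(1+\beta)^m = P_m + \sum_{j=1}^m \binom mj M_j~.\]
We have $\Ex(-1-q) = \sum_\nu (-1)^{|\nu|}s_\nu(1,q)s_{\nu'} = \sum_r c_r(1 + \dotsb + q^r)$. Thus the formula for $M_j$ gives $M_0 = 0$, and the sum may start at $j=0$. The identity then follows from the binomial theorem and $\sum_{j \leq i}(-1)^j\binom mj = (-1)^i\binom{m-1}{i}$.
\end{proof}

\subsection{Extremal terms}

Let $\cR^{\geq c} \subset \cR$ consist of the series whose terms in $q^j\Lambda_k$ all satisfy $k-j \geq c$. For $x \in \cR^{\geq c}$, let $\lead_c x \in \prod_k\Lambda_k$ be the sum of the coefficients with $k-j=c$. This filtration is multiplicative, and so are leading terms.

The arity $k$ part of $\sY_+$ is a polynomial in $q$ with top term $q^kh_k$. So $t_+$ and $\sN-1$ lie in $\cR^{\geq1}$, with leading term $\sh-1$. It follows that
\begin{equation} \label{eq:lead-K}
\sL - 1,\ \sK-1 \in \cR^{\geq1}, \qquad \lead_1(\sK-1) = \sh - 1 - 2h_1~.
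\end{equation}

\begin{definition}
Let $W$ be a vector space. For an edge $e$ with endpoints $v$ and $v'$, let $I_e \subset \Sym(\QQ^V \otimes W)$ be the ideal generated by $(v-v') \otimes W$. The product $\prod_{e \in E} I_e$ is a sum of polynomial functors of $W$. We denote its character by $\sj(\Gamma) \in \prod_k\Lambda_k$.
\end{definition}

If $\Gamma$ has a loop, then $\sj(\Gamma)=0$. Otherwise $\sj(\Gamma)$ is nonzero exactly in the arities $k \geq |E|$. We use the following case of a theorem on subspace arrangements.

\begin{theorem} \label{thm:derksen}
(\cite[Section~5]{Der}) If $E \neq \emptyset$, then $\sh^{-|\pi_0\Gamma|}\sum_{I \subset E}(-1)^{|I|}\,\sj(\Gamma|I)$ has only terms of arity less than $|E|$.
\end{theorem}

\begin{proposition} \label{prop:lead}
Let $\Gamma$ be a connected graph with $\ell$ loops, and let $\Gamma^0$ be obtained by deleting them. Then $\sM(\Gamma) \in \cR^{\geq\ell}$, and
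\[\sh \cdot \lead_\ell \sM(\Gamma) = \sj(\Gamma^0)\,(h_3 + h_4 + \dotsb)^{\ell}~.\]
\end{proposition}

\begin{proof}
For any graph, $\sF(\Gamma)$ lies in $\cR^{\geq0}$ and has leading term $\sh^{r(\Gamma)}$. Dualizing a term of positive degree lowers its power of $q$. By~\eqref{eq:solve} and induction, $\sP(\Gamma)$ and $\sM(\Gamma)$ also lie in $\cR^{\geq0}$. Their leading terms $\mathsf p = \lead_0\sP$ and $\mathsf m = \lead_0\sM$ satisfy $\sh^r = \mathsf p * \mathsf m$.

A term with $j=k$ has degree $k-|E|$, and its dual has $j=|E|$. So for $E \neq \emptyset$, $\mathsf p(\Gamma)$ has arities less than $|E|$, while $\mathsf m(\Gamma)$ has arities at least $|E|$. By induction on $|E|$, there is only one factorization of $\sh^r$ into unital functions with these two properties.

Put $\mathsf m'(\Gamma) = \sh^{-|\pi_0\Gamma|}\sj(\Gamma)$. This function is unital and has arities at least $|E|$. The convolution inverse of $\sh^r$ is $(-1)^{|E|}\sh^r$, and $r(\Gamma/I) = |\pi_0(\Gamma|I)| - |\pi_0\Gamma|$. Therefore
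\[\big(\mathsf m' * (\sh^r)^{-1}\big)(\Gamma) = (-1)^{|E|}\,\sh^{-|\pi_0\Gamma|}\sum_{I \subset E}(-1)^{|I|}\,\sj(\Gamma|I)~.\]
By Theorem~\ref{thm:derksen}, this has arities less than $|E|$ when $E \neq \emptyset$. The same then holds for its convolution inverse, and uniqueness gives $\mathsf m = \mathsf m'$.

By Lemma~\ref{lem:mult}, it remains to treat the loop $C_1$, for which $G = \sK$ in~\eqref{eq:solve}. The constant term of $\sK$ has negative degree, so $\sM(C_1) \in \cR^{\geq1}$ by~\eqref{eq:lead-K}. A term with $j = k-1$ has degree $k-3$. For $k \geq 3$, its coefficient is that of $\sK$, namely $h_k$. For $k \leq 2$, the dual term has $j = 2 > k-1$, so the coefficient is zero.
\end{proof}

\begin{remark}
To find the supports, we only need to know in which arities this leading term is nonzero. For that it suffices to run the argument after the specialization $p_m \mapsto x^m$, which corresponds to $\dim W = 1$. There Theorem~\ref{thm:derksen} is immediate, since the expression in it becomes $(1-x)^{|E|-\ell-r(\Gamma)}$.
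\end{remark}

\section{Fibers of forgetful maps} \label{sec:fibers}

\subsection{Sequences of spaces}

A \textit{sequence} over a smooth stack $S$ is a functor $A \mapsto Y_A$ from finite sets and bijections to representable separated morphisms $\pi : Y_A \to S$ of finite type, such that the sheaves $R^i\pi_!\QQ$ are locally constant. Its class is
\[[Y] = \sum_{k \geq 0} \big[R\pi_!\QQ_{Y_{\{1,\dots,k\}}}\big] \in \widehat{\cK(S)}~.\]
Classes are additive for stratifications. We call a sequence of varieties \textit{Tate} if its cohomology is mixed Tate. A finite order automorphism of such a sequence has a trace in $\cR$.

By the K\"unneth formula, the following are the usual character identities for graded representations of symmetric groups.

\begin{lemma} \label{lem:kunneth}
(Cf.~\cite[Chapter~I, Appendix~A]{Mac}, \cite{Ge2})
\begin{enumerate}
\item The product $(Y \cdot Z)_A = \coprod_{B \subset A} Y_B \times_S Z_{A \setminus B}$ has class $[Y][Z]$. The sequence of fiber powers of a fiber bundle $C \to S$ has class $\Ex([C])$.
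\item Let $Z$ be a Tate sequence with $Z_\emptyset = \emptyset$. The composition $(Y \circ Z)_A = \coprod_\Pi Y_\Pi \times \prod_{B \in \Pi} Z_B$, where $\Pi$ runs over set partitions of $A$, has class $[Y] \circ [Z]$.
\item Let $Z$ be a Tate sequence, and let $\gamma$ permute the factors of its $m$-fold product cyclically. The trace of $\gamma$ is $\psi_m$ of the trace of $\gamma^m$ on one factor.
\end{enumerate}
\end{lemma}

\subsection{Rational chains and rational tails}

Let $\bM_{g,n|A}$ be Hassett's moduli stack~\cite{Has} of stable curves with $n$ \textit{heavy} points of weight $1$, and \textit{light} points indexed by $A$, of total weight less than $1$. It is smooth and proper of dimension $3g-3+n+|A|$. Light points can coincide with each other, and they avoid the nodes and the heavy points. The map $f_k$ factors as
\[\bM_{g,n+k} \to \bM_{g,n|k} \xrightarrow{f_k^\epsilon} \bM_{g,n}~,\]
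where the first map contracts the rational tails which carry no heavy point. Both maps are representable.

\begin{example}
For $A \neq \emptyset$, the Losev--Manin space $\LM_A = \bM_{0,2|A}$ classifies chains of projective lines, with a heavy point at each end and at least one light point on each line~\cite{LM}. We let $\LM_\emptyset$ be a point. Exchanging the two ends defines an involution of the sequence $\LM$, which we call the \textit{flip}.
\end{example}

\begin{lemma} \label{lem:LM}
The class of $\LM$ is $\sN$, and the trace of the flip is $(1+t_-)\,\psi_2\sN$.
\end{lemma}

\begin{proof}
Chains of length one form the sequence of tori $T_A = \GG_m^A/\GG_m$, $A \neq \emptyset$, on which the flip acts by inversion. Let $\varepsilon$ be the sign character of the flip. Then $[\GG_m] = q-\varepsilon$, so $(q-\varepsilon)[T] = \Ex(q-\varepsilon)-1$. Hence the identity has trace $t_+$ on $T$, and the flip has trace $t_-$.

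Chains of length $m$ form the $m$-fold product of $T$, which gives $[\LM] = \sum_m t_+^m = \sN$. The flip reverses the order of the factors. By Lemma~\ref{lem:kunneth}, its trace is $(\psi_2t_+)^i$ for $m=2i$, and $t_-(\psi_2t_+)^i$ for $m=2i+1$. Summing over $m$ gives the second claim.
\end{proof}

Let $\sT$ be the class of the sequence of rational tails. Its value at $A$ is $\bM_{0,A \sqcup \{\infty\}}$ for $|A| \geq 2$, a point for $|A|=1$, and empty for $A=\emptyset$.

\begin{lemma} \label{lem:tails}
(Cf.~\cite{Ge1}) $\sT = (\sh-1) \circ \sU$.
\end{lemma}

\begin{proof}
Since $\sh-1 = p_1 + \dotsb$, there is a unique $u$ with $\sT = (\sh-1) \circ u$. Stratifying powers of $\mathbb A^1$ by coincidences gives $\Ex(q) = [\Conf(\mathbb A^1)] \circ (\sh-1)$. Hence $[\Conf(\mathbb A^1)] \circ \sT = \Ex(q) \circ u$.

A tail with $|A| \geq 2$ consists of the component through $\infty$, together with $m \geq 2$ smaller tails attached at distinct points. The moduli space of that component is the quotient of $\Conf_m(\mathbb A^1)$ by the free action of the affine group. So
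\[q(q-1)(\sT - p_1) = \Ex(q) \circ u - 1 - q\sT~.\]
This rearranges to $p_1 = \sum_{m \geq 1} \frac{q^2-q^m}{q^2-q}\, h_m \circ u$, which is~\eqref{eq:U}.
\end{proof}

\subsection{Gluing formula}

\begin{definition}
Let $\cB = \bigoplus_\Gamma R(\Aut\Gamma) \otimes \cR$, where $\Gamma$ runs over stable graphs of type $(g,n)$. For $b \in \cB$, let $\langle b \rangle \in \widehat\cK$ be the class whose restriction to $\cS_\Gamma$ is $b_\Gamma\Ex(-\HH_\Gamma)$.
\end{definition}

Contractions of a stable graph are stable, so~\eqref{eq:conv} makes $\cB$ a left module over graph functions. Degrees and duality are defined on $\cB$ by the same formulas as before. Any graph function gives an element of $\cB$, by forgetting genera and legs.

Fix a stable graph $\Delta$. The normalization of the closure of $\cS_\Delta$ is $[\bM_\Delta/\Aut\Delta]$, where $\bM_\Delta = \prod_v \bM_{g_v,n_v}$~\cite[Chapter~XII, Section~10]{ACG}. Over it we have the stack
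\[X_{\Delta,A} = \Big[\Big(\coprod_{A = \bigsqcup_v A_v}\ \prod_v \bM_{g_v,n_v|A_v}\Big)\Big/\Aut\Delta\Big]~.\]
It is smooth of dimension $\dim\bM_{g,n} + |A| - |E(\Delta)|$, and the map $\pi_{\Delta,A} : X_{\Delta,A} \to \bM_{g,n}$ is proper and representable. Define $u_\Delta \in R(\Aut\Delta) \otimes \cR \subset \cB$ by
\[u_\Delta(\gamma) = \Ex\big((1+q)\QQ^{V(\Delta)}\big)(\gamma) \cdot \sL^n \prod_{O \subset H(\Delta)} \psi_{|O|}\sL~,\]
where $O$ runs over the orbits of $\gamma$ on half-edges. Its term of arity zero is $1$, so it is invertible in $R(\Aut\Delta) \otimes \cR$. By~\eqref{eq:N-dual}, we have $u_\Delta^* = u_\Delta$.

\begin{proposition} \label{prop:gluing}
Let $\rho$ be a representation of $\Aut\Delta$, viewed as a local system on $X_{\Delta,k}$. Then $R\pi_{\Delta,k,*}\rho$ has locally constant cohomology on each stratum, and
\[\sum_k [R\pi_{\Delta,k,*}\rho] = \langle \sF * (\rho\, u_\Delta) \rangle~.\]
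\end{proposition}

\begin{proof}
We restrict to $\cS_\Gamma$ and use proper base change. The pullback of $[\bM_\Delta/\Aut\Delta]$ to $\cM_\Gamma$ is a disjoint union of copies of $\cM_\Gamma$, indexed by the subsets $I \subset E(\Gamma)$ with $\Gamma/I \simeq \Delta$. The copy indexed by $I$ classifies the curve $C_I$ obtained from the universal curve by separating the nodes outside $I$. Its heavy points are the $n$ markings and the branches of the separated nodes. The stabilizer of $I$ in $\Aut\Gamma$ acts on $\rho$ through $\Aut(\Gamma/I)$.

Fix $I$, and work equivariantly for its stabilizer. Call the nodes and the heavy points of $C_I$ \textit{special}, and let $C^\circ$ be their complement. A point of $X_{\Delta,A}$ over $C_I$ is a curve obtained by inserting a possibly empty chain at each special point, together with light points which meet every inserted line. Contracting the chains defines a map to the fiber power $C_I^A$.

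Stratify $C_I^A$ according to the subsets $A_z \subset A$ sent to the special points $z$, and let $A^\circ$ be the rest of $A$. The preimage of the stratum $(C^\circ)^{A^\circ}$ receives a gluing map from $(C^\circ)^{A^\circ} \times \prod_z \LM_{A_z}$. This map is proper and bijective, hence a homeomorphism. Since $C^\circ \to \cM_\Gamma$ is a fiber bundle, local constancy follows. By Lemma~\ref{lem:kunneth}, the class of the family is $\Ex([C^\circ])$ times the class of a product of copies of $\LM$, one for each special point.

The curve $C^\circ$ is the full normalization with the markings and all branches of nodes removed. So
\[[C^\circ] = (1+q)\QQ^{V(\Gamma)} - \HH_\Gamma - \QQ^{H(\Gamma)} - n~.\]
Let $\gamma$ stabilize $I$. An orbit $O \subset H(\Gamma)$ contributes a factor $\psi_{|O|}\Ex(-1)$ to $\Ex(-\QQ^{H(\Gamma)})(\gamma)$. We group these factors with the traces on the copies of $\LM$, which are given by Lemmas~\ref{lem:kunneth} and~\ref{lem:LM}:
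\begin{itemize}
\item A marking contributes $\sN\Ex(-1) = \sL$.
\item An orbit $O$ of half-edges of $\Gamma/I$ contributes $\psi_{|O|}\sL$.
\item An orbit $O \subset I$ with $\eta(O) = +$ has two orbits of half-edges. It contributes $\psi_{|O|}(\sN\Ex(-2)) = \psi_{|O|}\sK_+$.
\item An orbit $O \subset I$ with $\eta(O) = -$ has one orbit of half-edges, of size $2|O|$. It contributes $\psi_{|O|}\big((1+t_-)\,\psi_2\sN\,\psi_2\Ex(-1)\big) = \psi_{|O|}\sK_-$.
\end{itemize}
Since $V(\Gamma/I) = \pi_0(\Gamma|I)$, the class of the family is $\Ex(-\HH_\Gamma)\,\sF_{\Gamma|I}\,u_{\Gamma/I}$. Tensoring with $\rho$, inducing to $\Aut\Gamma$ and summing over the orbits of $I$ gives the convolution~\eqref{eq:conv}.
\end{proof}

\begin{corollary} \label{cor:fibers}
The complexes $Rf^\epsilon_{k,*}\QQ$ and $Rf_{k,*}\QQ$ have locally constant cohomology on each stratum, and
\[\sum_k [Rf^\epsilon_{k,*}\QQ] = \Ex(1+q)\,\sL^n\langle\sF\rangle, \qquad \sum_k [Rf_{k,*}\QQ] = \big(\Ex(1+q)\,\sL^n\langle\sF\rangle\big) \circ \sU~.\]
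\end{corollary}

\begin{proof}
The claim for $f_k^\epsilon$ is the case where $\Delta$ has no edges. Now fix $\Gamma$. Let $Y_A \subset \bM_{g,n|A}$ be the locus over $\cS_\Gamma$ where the light points are distinct. The stratification in the previous proof divides its pullback to $\cM_\Gamma$ into products of configuration spaces of $C^\circ$ with fixed varieties. So $Y$ is a sequence over $\cS_\Gamma$.

The locus where the light points coincide according to a partition $\Pi$ is a copy of $Y_\Pi$. Its preimage in $\bM_{g,n+k}$ is the product of $Y_\Pi$ with the spaces of rational tails on the blocks of $\Pi$. This proves local constancy for $f_k$. By Lemma~\ref{lem:kunneth}, the two classes restrict to $[Y] \circ (\sh-1)$ and $[Y] \circ \sT$ on $\cS_\Gamma$. We conclude by Lemma~\ref{lem:tails}.
\end{proof}

\section{Intersection complexes on boundary strata} \label{sec:IC}

\subsection{Verdier duality}

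In this section we show that convolution with $\sP$ computes intersection complexes. We start by extending degrees and duality from $\cB$ to $\widehat\cK$.

\begin{definition}
A class $a \in \cK(\cS_\Gamma) \otimes \Lambda_k$ of weight $w$ has \textit{degree} $w-k-|E|$, and we put $\bar a = q^{k+|E|}a^\vee$. For $x \in \cK \otimes \Lambda_k$, we put $\DD x = q^kx^\vee$.
\end{definition}

The bar operation reverses degrees, and $\DD(cx) = c^*\,\DD x$ for $c \in \cR$. The arity $k$ part of $\Ex(-\HH_\Gamma)$ has weight $k$, and $q[\HH_\Gamma^\vee] = [\HH_\Gamma]$. Hence the map $b_\Gamma \mapsto b_\Gamma\Ex(-\HH_\Gamma)$ preserves degrees and commutes with the bar operation.

Taking intersection complexes of pure variations defines an $\cR$-linear map $\IC_\Gamma : \widehat{\cK(\cS_\Gamma)} \to \widehat\cK$. The class $\IC_\Gamma(a)$ restricts to $a$ on $\cS_\Gamma$, and to zero on every other stratum with at most $|E|$ edges. So we get an isomorphism
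\begin{equation} \label{eq:IC-basis}
\sum_\Gamma \IC_\Gamma : \bigoplus_\Gamma \widehat{\cK(\cS_\Gamma)} \xrightarrow{\ \sim\ } \widehat\cK~.
\end{equation}

\begin{lemma} \label{lem:IC}
\begin{enumerate}
\item $\DD\IC_\Gamma(a) = \IC_\Gamma(\bar a)$.
\item If $a$ has degree $\alpha$, then $\IC_\Gamma(a)$ has degrees less than $\alpha$ on all strata other than $\cS_\Gamma$.
\item If $x \in \widehat\cK$ vanishes on all strata with fewer edges than $\Gamma$, then $(\DD x)|_{\cS_\Gamma} = \overline{x|_{\cS_\Gamma}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) is Lemma~\ref{lem:hodge}(2). For (2), consider a stratum in the closure of $\cS_\Gamma$ with $c$ additional edges. By Lemma~\ref{lem:hodge}(3), the weights there exceed that of $a$ by at most $c-1$, so the degree drops by at least one. For (3), write $x = \sum_\Delta \IC_\Delta(a_\Delta)$ using~\eqref{eq:IC-basis}. Then $a_\Delta = 0$ whenever $\Delta$ has fewer edges than $\Gamma$, and $a_\Gamma = x|_{\cS_\Gamma}$. Now apply (1).
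\end{proof}

\begin{proposition} \label{prop:duality}
For every $b \in \cB$, we have $\DD\langle\sF * b\rangle = \langle\sF * \bar b\rangle$ and $\DD\langle\sP * b\rangle = \langle\sP * \bar b\rangle$.
\end{proposition}

\begin{proof}
Both sides of the first identity are semilinear over $\cR$. The elements $\rho\,u_\Delta$ span $\cB$ over $\cR$, because $u_\Delta$ is invertible. So we may take $b = \rho\,u_\Delta$. Then $\bar b = q^{e}b$, where $e = |E(\Delta)|$. By Lemma~\ref{lem:hodge}(1) with $d = k-e$, the operator $\DD$ multiplies $[R\pi_{\Delta,k,*}\rho]$ by $q^e$. The first identity now follows from Proposition~\ref{prop:gluing}.

For the second, write $\sP * b = \sF * (\sM^{-1} * b)$, and use that $\sM^{-1}$ is self-dual.
\end{proof}

\subsection{Stalk formula}

\begin{theorem} \label{thm:IC}
For every $b \in \cB$,
\[\sum_\Gamma \IC_\Gamma\big(b_\Gamma\Ex(-\HH_\Gamma)\big) = \langle\sP * b\rangle~.\]
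\end{theorem}

\begin{proof}
Let $x(b)$ be the difference of the two sides. Only finitely many degrees occur in each arity, so we may assume that $b$ is homogeneous of degree $\alpha$.

On $\cS_\Gamma$, each side equals $b_\Gamma\Ex(-\HH_\Gamma)$ up to terms of degree less than $\alpha$. For the left side this is Lemma~\ref{lem:IC}(2), and for the right side it holds because $\sP$ is negative. So $x(b)$ has degrees less than $\alpha$ on every stratum. In the same way, $x(\bar b)$ has degrees less than $-\alpha$. By Lemma~\ref{lem:IC}(1) and Proposition~\ref{prop:duality}, we have $x(\bar b) = \DD x(b)$.

Suppose $x(b) \neq 0$, and choose $\Gamma$ with the fewest edges such that $x(b)|_{\cS_\Gamma} \neq 0$. By Lemma~\ref{lem:IC}(3), the restriction of $x(\bar b)$ to $\cS_\Gamma$ is nonzero and has degrees greater than $-\alpha$. This is a contradiction.
\end{proof}

Taking $b$ to be $1$ on the open stratum and $0$ elsewhere, we get:

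\begin{corollary} \label{cor:stalks}
Let $\HH$ be the local system on $\cM_{g,n}$ given by $H^1$ of the universal curve. For every stable graph $\Gamma$,
\[\sum_\nu (-1)^{|\nu|}\,\big[\IC(S_\nu\HH)|_{\cS_\Gamma}\big]\,s_{\nu'} = \sP_\Gamma\Ex(-\HH_\Gamma)~.\]
\end{corollary}

\section{Decomposition theorem for forgetful maps} \label{sec:main}

\subsection{Multiplicity formula}

We can now prove the main results.

\begin{theorem} \label{thm:main}
There is an $\fS_k$-equivariant isomorphism~\eqref{eq:decomp}, in which $\WW^i_{\Gamma,k}$ is a polarizable variation of weight $i$ on $\cS_\Gamma$, and
\[\sum_{k,i} (-1)^i[\WW^i_{\Gamma,k}] = \big(\Ex(1+q-\HH_\Gamma)\,\sL^n\,\sM_\Gamma\big) \circ \sU\]
in $\widehat{\cK(\cS_\Gamma)}$. The same holds for $f_k^\epsilon$, with the substitution of $\sU$ omitted.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:hodge}(4) to $f_k$, and pass to isotypic components for $\fS_k$. By Corollary~\ref{cor:fibers}, every summand has locally constant cohomology on the strata. The strata are irreducible, so each simple summand is a shift of the intersection complex of a variation on some $\cS_\Gamma$. This gives~\eqref{eq:decomp}, and likewise for $f_k^\epsilon$.

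Since $\sF = \sP * \sM$, Corollary~\ref{cor:fibers} and Theorem~\ref{thm:IC} give
\[\sum_k [Rf^\epsilon_{k,*}\QQ] = \Ex(1+q)\,\sL^n\langle\sP * \sM\rangle = \sum_\Gamma \IC_\Gamma\big(\Ex(1+q-\HH_\Gamma)\,\sL^n\,\sM_\Gamma\big)~.\]
The maps $\IC_\Gamma$ act only on coefficients and commute with Tate twists. They therefore commute with the substitution of $\sU$, which gives the corresponding expansion for $f_k$. By~\eqref{eq:IC-basis}, these expansions are unique.
\end{proof}

\begin{example}
Let $g$ be even and $n=0$, and let $\Gamma$ consist of two vertices of genus $g/2$ joined by an edge. The arity one part of $\sM(\Gamma,\gamma)$ is $qp_1$ for $\gamma=1$, and $-qp_1$ for the flip. So the universal curve has a summand along this divisor with coefficients in the sign local system, as found in~\cite{Zha}.
\end{example}

\begin{example}
Take $g=n=1$ and $k=5$, and record only dimensions. The nontrivial local systems which occur on $\cM_{1,1}$ have no intersection cohomology, as there are no cusp forms of small weight. The trivial ones contribute
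\[(1+q)^2(1 + 56q + 292q^2 + 56q^3 + q^4)\]
to the cohomology of $\bM_{1,6}$. In arities $3$, $4$ and $5$, the series $\sM(C_1)$ has dimensions $q^2$, $q^2+q^3$ and $q^2+16q^3+q^4$. The flip has trace $4$ on the $16$-dimensional space, and acts trivially on the others. Taking invariants, the boundary contributes $16q^2+60q^3+16q^4$. The even Betti numbers of $\bM_{1,6}$ are thus $1, 58, 421, 756, 421, 58, 1$, in agreement with~\cite{Ge2}.
\end{example}

\subsection{Support theorem}

The monodromy of $\HH_\Gamma$ on $\cM_\Gamma$ is Zariski dense in $\prod_v \mathrm{Sp}_{2g_v}$. So the local systems $\VV_\lambda$ are irreducible and pairwise distinct. By Theorem~\ref{thm:main}, the pullback of $\WW^i_{\Gamma,k}$ to $\cM_\Gamma$ is a sum of their Tate twists. We say that $\VV_\lambda$ \textit{occurs in perverse degree $a$} if it appears in this pullback for $i = a+k+|E|$.

\begin{theorem} \label{thm:support}
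Let $\Gamma$ be a stable graph with $\ell$ loops, and put $a_0 = k - \mu(\Gamma) - |\lambda|$. Then $\VV_\lambda$ occurs in perverse degree $a$ if and only if $|a| \leq a_0$ and $a \equiv a_0 \pmod 2$. If $a_0 \geq 0$, the character of its multiplicity space in perverse degree $\pm a_0$ is the arity $k$ part of
\begin{equation} \label{eq:extremal}
\sj(\Gamma^0)\,(h_3+h_4+\dotsb)^\ell\,\prod_v s_{\lambda_v'}~.
\end{equation}
In particular, the closure of $\cS_\Gamma$ is a support of $f_k$ if and only if $k \geq \mu(\Gamma)$.
\end{theorem}

\begin{proof}
Over $\cM_\Gamma$ we have $\HH_\Gamma = \bigoplus_v \HH_v$. The variation $S_\nu\HH_v$ is a sum of twists $\VV_\kappa(-t)$ with $|\nu| = |\kappa|+2t$ and $t \geq 0$. A term with $t=0$ appears only for $\kappa=\nu$, and then with multiplicity one. Hence $\Ex(-\HH_\Gamma) = \sum_\lambda [\VV_\lambda]\,e_\lambda$, where
\[e_\lambda \in \cR^{\geq|\lambda|}, \qquad \lead_{|\lambda|}e_\lambda = (-1)^{|\lambda|}\prod_v s_{\lambda_v'}~.\]

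By Theorem~\ref{thm:main}, the coefficient of $[\VV_\lambda]$ in $\sum_{k,i}(-1)^i[\WW^i_{\Gamma,k}]$ is
\[y = \big(e_\lambda\,\Ex(1+q)\,\sL^n\,\sM(\Gamma)\big) \circ \sU~.\]
Induction on the arity in~\eqref{eq:U} shows that $\sU - p_1 \in \cR^{\geq2}$. So $\psi_m\sU - p_m \in \cR^{\geq 2m}$, while $p_m \in \cR^{\geq m}$. Substitution of $\sU$ therefore preserves each $\cR^{\geq c}$, and does not change leading terms. We have $\lead_0\Ex(1+q) = \sh$, and $\lead_0\sL = 1$ by~\eqref{eq:lead-K}. By Proposition~\ref{prop:lead}, $y$ lies in $\cR^{\geq|\lambda|+\ell}$, and its leading term is $(-1)^{|\lambda|}$ times~\eqref{eq:extremal}.

A term of $y$ in $q^j\Lambda_k$ records $\VV_\lambda(-j)$, which has weight $|\lambda|+2j$. Its perverse degree is
\[a = |\lambda| + 2j - k - |E| = a_0 - 2\big(k - j - |\lambda| - \ell\big)~.\]
So $a \leq a_0$ and $a \equiv a_0 \pmod 2$, and the multiplicity space for $a=a_0$ is given by~\eqref{eq:extremal}. All factors of~\eqref{eq:extremal} are Schur positive. It is nonzero exactly in the arities
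\[k \geq (|E|-\ell) + 3\ell + |\lambda|~,\]
that is, exactly when $a_0 \geq 0$.

Finally, $f_k$ is a composition of universal curves, so it is projective. By relative hard Lefschetz, the multiplicity spaces in degrees $a$ and $-a$ are isomorphic. The isomorphism is $\fS_k$-equivariant if we use an invariant ample class. Moreover, occurrence in degree $a \geq 0$ implies occurrence in the degrees $a-2, a-4, \dots, -a$. This proves the theorem.
\end{proof}

\begin{corollary} \label{cor:all}
Every closed stratum of $\bM_{g,n}$ is a support of $f_k$ if and only if $k \geq 5g-3+n$.
\end{corollary}

\begin{proof}
A stable graph has at most $3g-3+n$ edges and at most $g$ loops, so $\mu(\Gamma) \leq 5g-3+n$. Take a tree with $g+n$ leaves, all of whose other vertices are trivalent. Attach loops to $g$ of the leaves, turn the other leaves into legs, and give every vertex genus zero. This stable graph attains both bounds.
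\end{proof}

\begin{remark}
For a proper birational map of simplicial toric varieties, the multiplicities in the decomposition theorem are the local $h$-polynomials of the corresponding subdivisions~\cite{Sta, dCMM}. The function $\sM$ plays the same role for forgetful maps. Unlike the toric case, the stalks here need not be pure, and $\sP$ records only their Euler characteristic in each weight. This is enough to find the summands, because on its own stratum each summand is pure.
\end{remark}

\end{document}
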